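\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\renewcommand\vec{\bm}
\DeclareMathOperator{\sw}{SW}
\DeclareMathOperator{\opt}{OPT}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nash Equilibria in Auctions with Pacing Strategies:\\
A Short Proof of NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{Auctions with Pacing Strategies (APS) game}, each bidder enters $m$
first-price auctions and bids the same fraction of her value in all of them.
Filos-Ratsikas, Kokkalis and Latifian proved that it is NP-complete to decide
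whether such a game has an $\varepsilon$-approximate pure Nash equilibrium, even
when $\varepsilon=\Theta(m^{1-\delta})$ for an arbitrary constant
$\delta\in(0,1)$. We give a simpler proof. Our reduction from exact cover has one
bidder per set and a single further bidder, uses only the values $0$,
$\frac34$ and $1$, and is analyzed in two short steps without a case analysis.
We also give brief proofs of their results on non-existence, on games with few
bidders or items, and on inefficiency.
\end{abstract}

\section{Introduction}

Online advertisers take part in too many auctions to plan each bid separately.
A common remedy is to choose one number, a \emph{pacing multiplier}, and to bid
that fraction of one's value everywhere. Under first-price rules this links the
auctions together: a bidder who raises her multiplier to gain one item pays more
for everything she already holds.

Is there a choice of multipliers from which nobody wants to move?
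Filos-Ratsikas, Kokkalis and Latifian~\cite{FKL} posed this question for
utility-maximizing bidders with full information, and named the model
\emph{Auctions with Pacing Strategies (APS) games}. Their main complexity theorem
says that the question is NP-complete, even if bidders ignore gains that are
almost linear in the number of items. The purpose of this paper is to prove that
theorem more simply.

\subsection{Our Contribution}

We write $\varepsilon$-PNE for a pure Nash equilibrium with additive slack
$\varepsilon$, and $m$ for the number of items.

\begin{itemize}
\item[-] On \emph{hardness}, our main subject, we show that it is NP-hard to tell
games with an exact PNE from games with no $m^{1-\delta}$-PNE, for every constant
$\delta\in(0,1)$ (\cref{thm:hard}). Together with membership in NP
(\cref{thm:np}), this gives the NP-completeness theorem of~\cite{FKL} in full.

\item[-] On \emph{existence}, the same idea gives a two-bidder game with no
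$\varepsilon$-PNE for any $\varepsilon<\frac14\lfloor m/2\rfloor$. The constant
in~\cite{FKL} is $\frac{2}{25}$.

\item[-] On \emph{algorithms and efficiency}, we treat a constant number of
bidders and a constant number of items in one argument, and we include a short
derivation of the tight bound $\frac{e}{e-1}$ on inefficiency. The main proof
does not use these results.
\end{itemize}

As in~\cite{FKL}, we reduce from exact cover of a universe $U$ by a family
$\mathcal S$ of triples. Each triple becomes a bidder, and the task is to show
that in equilibrium these bidders win all the elements, at high prices. The proof
in~\cite{FKL} begins with the prices. To keep them high, it adds two bidders and
one extra item for every element. It then examines a cheapest element, with cases
according to its winner, its price and its runner-up. A second case analysis
shows that none of the added bidders wins an element.

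We begin with the winners instead, using one observation: \emph{a bidder who
narrowly loses an item with a sizeable surplus would rather raise her bid}. The
winner of a first-price auction does not overpay by much, so somebody loses
narrowly. This shows directly, at every price level, that our one auxiliary
bidder wins nothing. High prices follow at once, because she would otherwise
step in. The cheapest element, both case analyses and the gadgets attached to the
elements all disappear. Before amplification, the two reductions compare as
follows.

\begin{center}
\begin{tabular}{lccc}
 & bidders & items & slack excluded when there is no cover\\
\hline
\cite{FKL} & $|\mathcal S|+2|U|$ & $|\mathcal S|+2|U|$ & $\varepsilon\le 1/75$\\
\cref{lem:core} & $|\mathcal S|+1$ & $|\mathcal S|+|U|$ & $\varepsilon<1/16$
\end{tabular}
\end{center}

\subsection{Related Work}

\paragraph{Pacing in auction markets.}
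Conitzer et al.\ developed pacing equilibria for budget-constrained bidders in
second-price~\cite{CKSS} and first-price~\cite{CKP} markets. There the multipliers
are determined by budgets and not by best responses, and equilibria always exist.
Finding one takes polynomial time in the first-price case~\cite{CKP} and is
PPAD-complete in the second-price case~\cite{CKK}.

\paragraph{Existence and computation of equilibria.}
The closest work is~\cite{FKL}, and we keep several of its ideas: the choice of
exact cover, set bidders with an uncontested ``safe'' item, a rival who sets the
price and loses ties, the all-or-nothing comparison in our Step~2, and
amplification by copying items. The description of best responses by thresholds,
the use of linear programs once their order is fixed, and the restriction to
winners and runners-up also come from there. We prove everything we use from
that paper. Our contribution is the smaller instance and the direct argument in
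Step~1.

When bids are unrestricted, Hassidim et al.~\cite{HKMN} showed that pure
equilibria of simultaneous first-price auctions correspond to Walrasian
equilibria. Chen, Deng and Sun~\cite{CDS} showed that existence of the latter is
NP-hard to decide for single-minded bidders. Our set bidders behave much like
single-minded ones, but neither result is used below.

\paragraph{Price of Anarchy and smoothness.}
The upper bound in \cref{sec:ineff} is the argument of Syrgkanis and
Tardos~\cite{ST}, as applied in~\cite{FKL}. The lower bound is the family
of~\cite{FKL} with its many pairs of competitors merged into one. Kroll,
Sch\"afer and Tsikiridis~\cite[Theorem~C.1]{KST} use a three-bidder equilibrium
of the same shape to bound the Price of Anarchy from below.

\section{Preliminaries}

An APS game has $n\ge2$ bidders, $m$ items and publicly known values
$v_{i,j}\in[0,1]$, which are rational in computational statements. (A bidder who
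values nothing can always be added.) Bidder $i$ chooses a multiplier
$\alpha_i\in[0,1]$ and bids $\alpha_iv_{i,j}$ on each item $j$.

\paragraph{Auctions and tie-breaking.}
As in~\cite{FKL}, only bidders with $v_{i,j}>0$ compete for item $j$. The highest
bid among them wins, even if it is $0$, and ties go to the smallest index. The
winner pays her bid.

\paragraph{Utilities and equilibrium.}
If bidder $i$ wins the set $W_i$ at the profile $\vec\alpha$, her utility is
$u_i(\vec\alpha)=(1-\alpha_i)\sum_{j\in W_i}v_{i,j}$.

\begin{definition}
For $\varepsilon\ge0$, a profile is an \emph{$\varepsilon$-PNE} if no bidder can
increase her utility by more than $\varepsilon$ by changing her own multiplier.
A $0$-PNE is called an \emph{exact PNE}.
\end{definition}

\paragraph{Computing best responses.}
The next lemma is needed for membership in NP and for the algorithm, but not for
hardness. For $v_{i,j}>0$, define
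\[
 t_{i,j}=\max_{k\ne i}\frac{\alpha_kv_{k,j}}{v_{i,j}},
 \qquad
 T_{i,j}=\sum_{\ell\,:\ v_{i,\ell}>0,\ t_{i,\ell}\le t_{i,j}}v_{i,\ell}.
\]
Bidder $i$ wins $j$ with every multiplier above the \emph{threshold} $t_{i,j}$,
and with none below it.

\begin{lemma}\label{lem:br}
A profile $\vec\alpha$ is an $\varepsilon$-PNE if and only if
\begin{equation}\label{eq:br}
 u_i(\vec\alpha)+\varepsilon\ \ge\ (1-t_{i,j})\,T_{i,j}
 \qquad\text{whenever } v_{i,j}>0.
\end{equation}
\end{lemma}

\begin{proof}
If $t_{i,j}<1$, multipliers decreasing to $t_{i,j}$ earn at least the right-hand
side in the limit. If $t_{i,j}\ge1$, that side is at most $0$. So~\eqref{eq:br} is
necessary. Conversely, a deviation that wins nothing earns $0$. Any other
deviation earns at most $(1-t_{i,j})T_{i,j}$, where $j$ has the largest threshold
among the items it wins.
\end{proof}

\section{Complexity of Equilibrium Computation}

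Both negative results are proved first for a constant slack and then amplified.

\begin{lemma}[Replication]\label{lem:rep}
If every item of a game is replaced by $r$ identical copies, the
$\varepsilon$-PNE of the new game are exactly the $(\varepsilon/r)$-PNE of the
old one.
\end{lemma}

\begin{proof}
The strategies are unchanged, and each copy has the same winner and price as its
original. Hence all utilities are multiplied by $r$.
\end{proof}

\subsection{Non-existence of equilibrium}

The following example shows the idea of the reduction on a single contested item.

\begin{theorem}\label{thm:nonex}
For every $m\ge2$, some game with two bidders and $m$ items has no
$\varepsilon$-PNE for any $\varepsilon<\frac14\lfloor m/2\rfloor$.
\end{theorem}

\begin{proof}
Take two items, valued $(1,1)$ by bidder $1$ and $(0,1)$ by bidder $2$. Suppose
that $\vec\alpha$ is an $\varepsilon$-PNE with $\varepsilon<\frac14$. Multiplier
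$0$ guarantees bidder $1$ utility $1$, so $u_1\ge1-\varepsilon$.

If $\alpha_1\ge\alpha_2$, bidder $2$ wins nothing. She could win with any
multiplier above $\alpha_1$, so $1-\alpha_1\le\varepsilon$. Then
$u_1\le2\varepsilon<1-\varepsilon$, a contradiction.

If $\alpha_1<\alpha_2$, then $u_1=1-\alpha_1$. Also
$\alpha_2-\alpha_1\le\varepsilon$, since bidder $2$ could lower her bid towards
$\alpha_1$. By raising her multiplier to $\alpha_2$, bidder $1$ gains
\[
 2(1-\alpha_2)-(1-\alpha_1)=u_1-2(\alpha_2-\alpha_1)\ge1-3\varepsilon>\varepsilon,
\]
again a contradiction. Now apply \cref{lem:rep} with $r=\lfloor m/2\rfloor$, and
add an item that nobody values if $m$ is odd.
\end{proof}

\subsection{NP-completeness}

We start with membership. The \emph{relative bids} of a profile are the at most
$n^2m$ numbers $z_{i,k,j}=\alpha_kv_{k,j}/v_{i,j}$ with $v_{i,j}>0$. Note that
$z_{i,i,j}=\alpha_i$. The \emph{type} of the profile is the order of these
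numbers, with ties recorded.

\begin{theorem}\label{thm:np}
Given a game, a rational $\varepsilon\ge0$ and a proposed type, one can find an
$\varepsilon$-PNE of that type, or report that there is none, in polynomial time.
In particular, deciding whether an $\varepsilon$-PNE exists is in NP, with the
type as certificate.
\end{theorem}

\begin{proof}
The type determines who wins each item, which relative bid equals each $t_{i,j}$,
and hence the numbers $T_{i,j}$. With these fixed, \eqref{eq:br} is linear in
$\vec\alpha$. So the $\varepsilon$-PNE of this type are the solutions in $[0,1]^n$
of~\eqref{eq:br} together with the linear equalities and strict inequalities that
define the type. Replace each strict inequality $a<b$ by $a+s\le b$, and maximize
$s\le1$. The system is solvable exactly when this linear program is feasible with
a positive optimum. Rational linear programs can be solved in polynomial
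time~\cite{Sch}.
\end{proof}

Our main theorem is the matching hardness result, which we state with a gap.

\begin{theorem}\label{thm:hard}
For every constant $\delta\in(0,1)$, it is NP-hard to distinguish APS games that
have an exact PNE from APS games that have no $m^{1-\delta}$-PNE, where $m$ is the
number of items.
\end{theorem}

Any slack between $0$ and $m^{1-\delta}$ separates these two kinds of games. For
example, one may supply $\varepsilon=\lfloor m^{1-\delta}\rfloor$ as part of the
input. With \cref{thm:np}, we obtain the theorem of~\cite{FKL}.

\begin{corollary}
Deciding whether an APS game has an $\varepsilon$-PNE is NP-complete. It remains
so for $\varepsilon=0$, for every fixed rational $\varepsilon>0$, and for
$\varepsilon=\Theta(m^{1-\delta})$ with any constant $\delta\in(0,1)$.
\end{corollary}

We reduce from \emph{Exact Cover by 3-Sets} (X3C): given a family $\mathcal S$ of
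three-element subsets of a finite set $U$, decide whether some subfamily
partitions $U$. This problem is NP-complete~\cite[problem SP2]{GJ}. We may assume
that every element lies in some set, since otherwise the answer is trivially no.

\begin{lemma}[Hard core]\label{lem:core}
From $(U,\mathcal S)$ one can build in polynomial time a game with
$|\mathcal S|+1$ bidders and $|\mathcal S|+|U|$ items such that:
\begin{itemize}
\item[-] if there is an exact cover, the game has an exact PNE;
\item[-] if the game has an $\varepsilon$-PNE with $\varepsilon<\frac1{16}$, there
is an exact cover.
\end{itemize}
\end{lemma}

The idea is that a set bidder can either take one item for free or take four
items at price $\frac34$ each. Both options give her utility $1$, whereas three
items at that price give her less.

\begin{proof}
The items are the elements of $U$ and one \emph{safe item} for each
$S\in\mathcal S$. The bidders are as follows, and all other values are $0$.
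\begin{itemize}
\item[-] Each $S\in\mathcal S$ is a \emph{set bidder}, with value $1$ for each of
her three elements and for her own safe item.
\item[-] The \emph{guard} has value $\frac34$ for every element. She has the
largest index, so she loses all ties.
\end{itemize}
A set bidder $S$ who wins $q$ items has utility $q(1-\alpha_S)$. Multiplier $0$
guarantees her utility at least $1$.

\paragraph{From a cover to an equilibrium.}
Give multiplier $\frac34$ to the sets of an exact cover, $0$ to the other sets,
and $1$ to the guard. Every set bidder then has utility $1$. With a multiplier
below $\frac34$ she would win only her safe item, and with any other multiplier
she would earn at most $4\cdot\frac14$. So she cannot improve. The guard faces a
bid of $\frac34$ on every element and wins nothing whatever she does. Hence this
is an exact PNE.

\paragraph{From an equilibrium to a cover.}
Let $\vec\alpha$ be an $\varepsilon$-PNE with $\varepsilon<\frac1{16}$.

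\medskip\noindent\emph{Step 1: the guard wins nothing.}
Suppose that she wins a non-empty set $L$ of elements, bidding $b\le\frac34$ on
each. Among the sets that meet $L$, let $S$ have the largest multiplier. Then
$\alpha_S<b$. The guard keeps all of $L$ with any bid above $\alpha_S$, so
$b-\alpha_S\le\varepsilon$. Bidder $S$ currently wins at most three items. If she
raises her multiplier to $b$, she keeps them and also takes an element of $L$.
This gains her at least
\[
 (1-b)-3(b-\alpha_S)\ \ge\ \tfrac14-3\varepsilon\ >\ \varepsilon,
\]
a contradiction.

\medskip\noindent\emph{Step 2: a set bidder who wins one element wins all three.}
Let $S$ win an element. The guard has utility $0$ by Step~1, and would take that
element with any bid above $\alpha_S$. Hence $\alpha_S\ge\frac34-\varepsilon$. If
$S$ won at most three items, her utility would be at most
\[
 3\left(\tfrac14+\varepsilon\right)\ <\ 1-\varepsilon,
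\]
and she would gain more than $\varepsilon$ by switching to $0$. So she wins all
four of her items.

\medskip
Every element has exactly one winner, who is a set bidder by Step~1. By Step~2,
the sets that win an element therefore partition $U$.
\end{proof}

\begin{proof}[Proof of \cref{thm:hard}]
Let the game of \cref{lem:core} have $m_0$ items. Fix an integer $c\ge1/\delta$
and replace each item by $r=(20m_0)^c$ copies, which takes polynomial time. The
new game has $m=rm_0$ items. Since $m^\delta\ge r^\delta\ge20m_0$, we have
$m^{1-\delta}\le r/20$. By \cref{lem:rep,lem:core}, the new game has an exact PNE
if there is an exact cover, and has no $(r/20)$-PNE otherwise.
\end{proof}

\subsection{Polynomial-time algorithm for constant
\texorpdfstring{$n$ or $m$}{n or m}}

By \cref{thm:np}, an algorithm only has to list enough types. The elementary list
below covers both cases. Its exponent is quadratic in the fixed parameter, whereas
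the hyperplane arrangements of~\cite{FKL} give a linear exponent.

\begin{theorem}
If $n$ or $m$ is constant, then for any rational $\varepsilon\ge0$ one can compute
an $\varepsilon$-PNE, or report that there is none, in polynomial time.
\end{theorem}

\begin{proof}
Given an $\varepsilon$-PNE, mark the winner of each allocated item and a highest
bidder on it among the others. Set all unmarked multipliers to $0$. No winner,
utility or threshold changes, so by \cref{lem:br} the result is again an
$\varepsilon$-PNE. It therefore suffices to list the types of profiles with at
most $d=\min(n,2m)$ positive multipliers.

Guess the set $A$ of bidders with positive multipliers. Each relative bid has the
form $c\,\alpha_k$ for one of at most $n^2m$ known coefficients $c$, so we know
which relative bids vanish. Two positive ones, $c\,\alpha_k$ and
$c'\alpha_{k'}$, compare as $\alpha_k/\alpha_{k'}$ compares with $c'/c$. The
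quotients $c'/c$ divide $(0,\infty)$ into at most $2(n^2m)^2+1$ points and open
intervals. For all $k,k'\in A$, guess the piece that contains
$\alpha_k/\alpha_{k'}$. There are $(nm)^{O(d^2)}$ guesses in total, and each
decides all comparisons between relative bids. Apply \cref{thm:np} to every guess
whose comparisons form an order with ties.
\end{proof}

\section{Inefficiency of Equilibria}\label{sec:ineff}

The \emph{social welfare} of a profile is
$\sw=\sum_i\sum_{j\in W_i}v_{i,j}$, and its maximum is
$\opt=\sum_j\max_iv_{i,j}$. Consider the games with $\opt>0$ that have an exact
PNE. The \emph{Price of Anarchy} (PoA) is the supremum over these games of
$\opt/\sw$ at the worst exact PNE. The \emph{Price of Stability} (PoS) is the same
supremum at the best exact PNE. Clearly $\mathrm{PoS}\le\mathrm{PoA}$.

\begin{theorem}
For APS games, $\mathrm{PoA}=\mathrm{PoS}=\frac{e}{e-1}$.
\end{theorem}

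\begin{proof}
\emph{Upper bound on the PoA.} Let $p_j$ be the highest bid on item $j$ at an
exact PNE, and let $O_i$ be the bundle of bidder $i$ in an optimal allocation.
Deviating to a multiplier $t<1$ is not profitable, so
\[
 \frac{u_i}{1-t}\ \ge\ \sum_{j\in O_i}v_{i,j}\,\mathbf 1\{t\,v_{i,j}>p_j\}.
\]
Integrating over $t\in[0,1-1/e]$ gives
$u_i\ge\sum_{j\in O_i}\bigl((1-1/e)v_{i,j}-p_j\bigr)$. Summing over the bidders
gives $\sw=\sum_iu_i+\sum_jp_j\ge(1-1/e)\opt$.

\emph{Lower bound on the PoS.} Fix an integer $N\ge1$ and take
$m=\lceil eN\rceil$ items, each worth $1$ to bidder $1$. Bidders $2$ and $3$ both
value item $j$ at $c_j$, where $c_j=0$ for $j\le N$ and $c_j=1-\frac{N}{j+1}$ for
$j>N$. Multiplier $0$ guarantees bidder $1$ utility $N$. If instead the last item
she wins is some $j>N$, and she pays at least $c_j$ for it, then her utility is at
most
\begin{equation}\label{eq:concede}
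 j(1-c_j)=\frac{jN}{j+1}<N.
\end{equation}
Hence $(0,1,1)$ is an exact PNE: bidder $1$ cannot improve by~\eqref{eq:concede},
and either of the others would win nothing with a lower multiplier.

At any exact PNE, one of the identical bidders $2$ and $3$ wins nothing. So every
price satisfies $p_j\ge c_j$, or she would profitably take item $j$.
By~\eqref{eq:concede}, bidder $1$ wins only the first $N$ items. Every exact PNE
thus has welfare $m-N\sum_{j=N+1}^m\frac1{j+1}=(e-1+o(1))N$ as $N\to\infty$, while
$\opt=m=(e+o(1))N$.
\end{proof}

\section{Future directions}

Equilibria can fail to exist for a slack linear in $m$, but \cref{thm:hard}, like
the theorem of~\cite{FKL}, stops at $m^{1-\delta}$. Copying items cannot close this
gap, because it leaves the ratio of the slack to the number of items unchanged.
We do not know whether, for some constant $c>0$, it is NP-hard to distinguish
games with an exact PNE from games with no $cm$-PNE.

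\paragraph{Use of AI tools.}
The proofs and the text of this paper were produced by a language model.

\end{document}
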